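\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\od}{\omega^\diamond}
\newcommand{\pd}{p^\diamond}
\newcommand{\dpd}{\dot p^\diamond}
\newcommand{\nd}{\nu_\diamond}
\newcommand{\Iset}{\mathcal{I}}
\newcommand{\Jset}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
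\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Cassini criterion for coupled delay equations]{The range of validity of the Cassini criterion for synchronous periodic solutions of coupled delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshutz and Lipshutz showed that, at large gain, the stability of the synchronous slowly oscillating periodic solution of a network of delay equations is decided by the position of the eigenvalues of the coupling matrix relative to an oval of Cassini. Their theorem requires $f'\in L^1$ and $\xi f'(\xi)\to0$ for the feedback $f$, and it confines the eigenvalues to a compact set fixed in advance. We prove the criterion when $f$ has finite $q$-variation for some $q<2$ and $f'(\xi)\to0$, and we show that it fails for $q=2$ and for merely bounded $f'$. We extend it to the whole complex plane, apart from at most $\lfloor\od\rfloor-2$ discs that escape to infinity, where $\od$ is the limiting period. The criterion is uniform over all coupling matrices, for all $f$ with given limits, if and only if $\od<3$. Finally, we disprove their conjecture that the stability criterion holds at every gain above the Hopf value. For odd decreasing feedback without decay the conjecture fails at every such gain, while the instability criterion holds at every such gain.
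\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Delayed negative feedback is one of the simplest mechanisms that make a cell or a neuron oscillate. When many identical units of this kind are connected, one wants to know from the connections alone whether they will keep in step. We study this question for the system of delay differential equations (DDEs)
\be\label{eq:cdde}
\dot x^j(t)=-\alpha x^j(t)+\beta\sum_{k=1}^nG^{jk}f(x^k(t-1)),\qquad j=1,\dots,n.
\ee
Here $\alpha\ge0$ is the decay rate and $\beta>0$ is the gain. The matrix $G$ is a \textbf{coupling matrix}, that is, a real square matrix of any size $n\ge2$ with all row sums equal to 1. On the diagonal $x^1=\dots=x^n$ the system reduces to
\be\label{eq:dde}
\dot x(t)=-\alpha x(t)+\beta f(x(t-1)).
\ee
A \textbf{slowly oscillating periodic solution (SOPS)} of \eqref{eq:dde} is a periodic solution $p:\R\to\R$ whose period consists of one interval on which $p>0$ and one on which $p<0$, both longer than 1. It gives rise to the \textbf{synchronous SOPS} $(p,\dots,p)$ of \eqref{eq:cdde}. We call a periodic solution \textbf{stable} if its orbit is asymptotically stable with an exponential phase, and \textbf{unstable} if its orbit is not Lyapunov stable; see \cite[Section 1.2]{LL}. It is \textbf{linearly stable} if its characteristic multiplier 1 is simple and all the others lie in the open unit disc.

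\begin{ass}\label{ass}
We impose four conditions on $f:\R\to\R$.
\begin{itemize}
\item[1.] \textit{Smoothness}: $f\in C^1(\R)$.
\item[2.] \textit{Saturating negative feedback}: $\xi f(\xi)<0$ for $\xi\ne0$, $f'(0)<0$, and $f$ has finite nonzero limits $f(\infty)=-a$ and $f(-\infty)=b$.
\item[3.] \textit{Finite $q$-variation}: for some $q\in[1,2)$, the sums $\sum_i|f(\xi_{i+1})-f(\xi_i)|^q$ are bounded over all finite increasing sequences $(\xi_i)$.
\item[4.] \textit{Vanishing slope}: $f'(\xi)\to0$ as $|\xi|\to\infty$.
\end{itemize}
\end{ass}

Conditions 1 and 2 guarantee that an SOPS exists whenever $\beta$ exceeds the value $\beta_{\rm Hopf}$ at which the zero solution of \eqref{eq:dde} loses linear stability \cite{HT,Nussbaum}. Xie \cite{Xie} proved that for large $\beta$ the SOPS is unique and stable. In place of conditions 3 and 4 he assumed
\be\label{eq:X}
f'\in L^1(\R)\qquad\text{and}\qquad\lim_{|\xi|\to\infty}\xi f'(\xi)=0.
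\ee
Working under the same hypotheses, Lipshutz and Lipshutz \cite{LL} introduced the polynomial
\be\label{eq:nu}
\nd(\lambda)=\frac{(\lambda-\vr_1)(\lambda-\vr_2)}{(1-\vr_1)(1-\vr_2)},\qquad \vr_1=\frac{ae^{-\alpha}}{a+b},\quad\vr_2=\frac{be^{-\alpha}}{a+b},
\ee
for which the curves $|\nd|=\text{const}$ are ovals of Cassini. Write $\sigma_{-1}(G)$ for the eigenvalues of $G$ that remain when one copy of the eigenvalue 1 is removed. Their main theorem \cite[Theorem 1.5]{LL} is the following \emph{Cassini criterion}. Given $\delta\in(0,1)$ and a compact set $K\subset\CC$, there is a threshold $\beta_1(\alpha,f,\delta,K)$ above which, for every $G$ with spectrum in $K$, the synchronous SOPS is stable if $|\nd|<1-\delta$ on $\sigma_{-1}(G)$ and unstable if $|\nd|>1+\delta$ at some eigenvalue. They also conjectured \cite[Section 10]{LL} that, for monotone $f$, the condition $|\nd|<1$ on $\sigma_{-1}(G)$ implies stability for every $\beta>\beta_{\rm Hopf}$.

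The criterion thus restricts the tails of $f$, the spectrum of $G$ and the size of $\beta$. We examine how far each restriction can be lifted.

\begin{remark}
Condition \eqref{eq:X} implies conditions 3 and 4, with $q=1$. Condition 3 is automatic for bounded monotone $f$. Tails of the form $-\operatorname{sgn}\xi+|\xi|^{-\gamma}\sin\xi$ with $\frac12<\gamma\le1$ satisfy conditions 3 and 4 but violate both halves of \eqref{eq:X}.
\end{remark}

\subsection{Statements of main results}

There are five results. All are proved in Section \ref{sec:proofs}.

\subsubsection{Systems with general coupling}

We first extend Xie's theorem to our class of nonlinearities.

\begin{theorem}\label{thm:scalar}
Let $\alpha\ge0$ and let Assumption \ref{ass} hold. For all large $\beta$, equation \eqref{eq:dde} has exactly one SOPS up to time translation, and this SOPS is linearly stable.
\end{theorem}

As $\beta\to\infty$, the period of the SOPS tends to
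\be\label{eq:omega}
\od=2+\tau_1+\tau_2,\qquad
\tau_1=\frac1\alpha\log\Big(1+\frac ba(1-e^{-\alpha})\Big),\quad
\tau_2=\frac1\alpha\log\Big(1+\frac ab(1-e^{-\alpha})\Big),
\ee
with $\tau_1=b/a$ and $\tau_2=a/b$ when $\alpha=0$. Our principal result covers all coupling matrices with a single threshold.

\begin{theorem}\label{thm:main}
Let $\alpha\ge0$ and let Assumption \ref{ass} hold. For large $\beta$ there are sets $Z_\beta\subset\CC$ with
$$\#Z_\beta\le\lfloor\od\rfloor-2,\qquad\lim_{\beta\to\infty}\inf\{|\zeta|:\zeta\in Z_\beta\}=\infty,$$
and with the following property. For every $\delta\in(0,1)$ there is $\beta_1=\beta_1(\alpha,f,\delta)$ such that for all $\beta>\beta_1$ and all coupling matrices $G$:
\begin{itemize}
\item[(i)] If $|\nd(\lambda)|<1-\delta$ for all $\lambda\in\sigma_{-1}(G)$, then the synchronous SOPS is stable.
\item[(ii)] If some eigenvalue $\lambda$ of $G$ satisfies $|\nd(\lambda)|>1+\delta$ and lies in none of the discs $\{|\lambda-\zeta|<\delta|\zeta|\}$, $\zeta\in Z_\beta$, then the synchronous SOPS is unstable.
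\end{itemize}
\end{theorem}

The discs eventually miss any compact set, so Theorem \ref{thm:main} contains \cite[Theorem 1.5]{LL}.

\subsubsection{Uniformity in the coupling matrix}

The next result identifies the parameters for which no exceptional discs are needed.

\begin{theorem}\label{thm:uniform}
Fix $\alpha\ge0$ and $a,b>0$.
\begin{itemize}
\item[(i)] If $\od<3$, then for every $f$ satisfying Assumption \ref{ass} with these limits, the Cassini criterion holds for all coupling matrices, with a threshold depending only on $(\alpha,f,\delta)$.
\item[(ii)] If $\od\ge3$, then there is a nonincreasing $f$ with these limits, satisfying Assumption \ref{ass} and \eqref{eq:X}, for which no such threshold exists. More precisely, there are $\beta_k\to\infty$ and $3\times3$ coupling matrices with eigenvalues $1,\zeta_k,\bar\zeta_k$ such that $|\nd(\zeta_k)|\to\infty$ and the synchronous SOPS is stable for every $k$.
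\end{itemize}
\end{theorem}

For $a=b$ the condition $\od<3$ reads $\alpha>2\log\frac{1+\sqrt5}{2}$. Remote islands of stability also occur for the hyperbolic tangent nonlinearity simulated in \cite{LL}, and there they occur at every large gain (Section \ref{sec:example}).

\subsubsection{Sharpness of the conditions on the nonlinearity}

One cannot allow $q=2$ in condition 3, and one cannot replace $o(1)$ by $O(1)$ in condition 4. Take $a=2$, $b=1$ and
$$G=\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix}.$$
Then $\sigma_{-1}(G)=\{\frac12\}$, and $|\nd(\frac12)|<1$ because $\vr_1,\vr_2<\frac34$. The criterion therefore predicts stability.

\begin{theorem}\label{thm:sharp}
Let $a$, $b$ and $G$ be as above. In each of the following cases there are a function $f$ of the stated kind, satisfying conditions 1 and 2, and a sequence $\beta_k\to\infty$ along which every synchronous SOPS is unstable.
\begin{itemize}
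\item[(i)] $\alpha=0$, and $f$ has finite $2$-variation and satisfies condition 4.
\item[(ii)] $\alpha>0$ is arbitrary, and $f$ is nonincreasing with bounded derivative.
\end{itemize}
\end{theorem}

\subsubsection{Systems with arbitrary gain}

Let $\alpha=0$ and let $f\in C^1(\R)$ be odd and bounded with $f'<0$, for instance $f=-\tanh$. Then $\nd(\lambda)=(2\lambda-1)^2$. By a theorem of Kaplan and Yorke \cite{KY}, for every $\beta>\beta_{\rm Hopf}=\pi/(2|f'(0)|)$ there is an SOPS with $p(t+2)=-p(t)$.

\begin{theorem}\label{thm:odd}
In this setting, fix any $\beta>\beta_{\rm Hopf}$ and any SOPS $p$ with $p(t+2)=-p(t)$.
\begin{itemize}
\item[(i)] If $G$ has an eigenvalue $\lambda\notin\{0,1\}$ with $|\nd(\lambda)|\ge1$, then $(p,\dots,p)$ is unstable.
\item[(ii)] If $p$ is linearly stable and every $\lambda\in\sigma_{-1}(G)$ is real with $|\nd(\lambda)|<1$, then $(p,\dots,p)$ is stable.
\item[(iii)] There is a $3\times3$ coupling matrix $G$ with positive entries such that $|\nd|<1$ on $\sigma_{-1}(G)$ and $(p,p,p)$ is unstable.
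\end{itemize}
\end{theorem}

Part (iii) with $f=-\tanh$ refutes the conjecture of \cite{LL} at every gain. It also shows that the margin $\delta$ cannot be removed from Theorem \ref{thm:main}(i). We do not know whether parts (i) and (ii) extend to $\alpha>0$.

\subsection{Relation to prior work}

The closest earlier work is \cite{LL}, and we know of no later improvement of its main theorem. From it we take the polynomial $\nd$ and the observation that the coefficient of the variational equation concentrates at the zeros of the SOPS. We also use its reduction to a scalar equation with a complex parameter, which is a form of the master stability approach of Pecora and Carroll \cite{PC}. In \cite{LL} the coefficient is controlled in total variation. That bound is not available under Assumption \ref{ass}, and we use Young's integral \cite{Young} instead. The lacunary series in the proof of Theorem \ref{thm:sharp}(i) is the classical example showing that Young's inequality fails at exponent 2.

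The limiting shape of the SOPS was found by Xie \cite{Xie}. We include a short proof of it, because we need it under conditions 1 and 2 alone. Our uniqueness proof uses a contracting return map, a device developed for step-like feedback by Walther \cite{Walther}.

For solutions with $p(t+2)=-p(t)$, Chow and Walther \cite{CW} reduced the Floquet problem of the scalar equation to a planar boundary value problem. Dolgii \cite{Dolgii} used self-adjointness of such problems to follow multipliers across the unit circle; see also \cite{DN}. We adapt these ideas to a complex coupling eigenvalue. Instability of synchrony in ring networks was proved, without a large gain limit, by Chen, Huang and Wu \cite{CHW}.

\subsection{Outline}

Section \ref{sec:ext} reduces the problem to a family of operators $M_\lambda$ and states two theorems on their spectra. Section \ref{sec:sops} finds the limit of the SOPS. Section \ref{sec:limits} shows that, for bounded $\lambda$, the operator $M_\lambda$ is close to an operator of rank one. Section \ref{sec:trace} treats large $\lambda$. There the trace of $M_\lambda$ is shown to be a polynomial that converges to $\nd$, and to grow more slowly than $|\lambda|^2$ on the stability region. A large stable $\lambda$ must then lie near a large zero of the trace. Section \ref{sec:proofs} proves the main results, and Section \ref{sec:example} gives an example.

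\subsection{Notation}

\subsubsection{Basic notation}
The letter $C$ denotes a positive constant, independent of $\beta$, that may change from line to line. We write $\rho(A)$ for the spectral radius of $A$ and $\one$ for the constant function 1. We put $P(t)=\int_0^te^{-\alpha s}ds$, so that $P(t)\le t$ for all real $t$. For $\zeta\in\CC$, the formula
$$G_\zeta^{jk}=\tfrac13\big(1+2\Re(\zeta e^{2\pi i(j-k)/3})\big),\qquad j,k=1,2,3,$$
defines a coupling matrix with eigenvalues $1,\zeta,\bar\zeta$. Its entries are positive if $|\zeta|<\frac12$.

\subsubsection{Functions of finite $q$-variation}
Let $q\in[1,2)$ be as in Assumption \ref{ass}. For a function $g$ on an interval $J$, put
$$[g]_J=\sup\Big(\sum_i|g(t_{i+1})-g(t_i)|^q\Big)^{1/q},\qquad\|g\|_J=\sup_J|g|+[g]_J,$$
where the first supremum is over finite increasing sequences in $J$. Let $V$ be the Banach space of continuous $g:[-1,0]\to\CC$ with finite norm. The norm is submultiplicative. The seminorm is unchanged by monotone reparametrization, and $[g]_J\le\int_J|\dot g|$. For adjacent intervals,
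\be\label{eq:additive}
[g]_I^q+[g]_J^q\le[g]_{I\cup J}^q\le([g]_I+[g]_J)^q.
\ee
The first inequality shows that $[f]_{[R,\infty)}$ and $[f]_{(-\infty,-R]}$ tend to 0 as $R\to\infty$. For continuous $g$ and Lipschitz $H$ on $J=[s,t]$ we have
\be\label{eq:young}
\Big|\int_s^t(g-g(s))\,dH\Big|\le C_q[g]_J[H]_J,\qquad\Big[\int_s^{\,\cdot}g\,dH\Big]_J\le C_q\|g\|_J[H]_J.
\ee
The first bound is the Young--Lo\`eve inequality (\cite{Young}, \cite[Chapter 6]{FV}), and it requires $q<2$. The second follows by applying the first on each interval of a partition and using \eqref{eq:additive}.

\subsubsection{Compact operators}
Let $A$ be a compact operator on a complex Banach space. We list its nonzero eigenvalues $\mu_1(A),\mu_2(A),\dots$ by decreasing modulus and with algebraic multiplicity, padding with zeros if necessary. The approximation number $a_j(A)$ is the distance from $A$ to the operators of rank less than $j$. It satisfies $a_{i+j-1}(AA')\le a_i(A)a_j(A')$. Weyl's inequality in Banach spaces (\cite{JKMR}, \cite[Section 2.a]{Konig}) states that
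\be\label{eq:weyl}
\sum_j|\mu_j(A)|^r\le C_r\sum_ja_j(A)^r,\qquad0<r<\infty,
\ee
where $C_r$ depends only on $r$. Lidskii's theorem \cite[Chapter 3]{Simon} states that the trace of a trace class operator on a Hilbert space is the sum of its eigenvalues.

\section{Extended characteristic multipliers}\label{sec:ext}

\subsection{Background and definitions}

Let $p$ be an SOPS with period $\omega$. The extended variational equation of \cite{LL} is
$$\dot y(t)=-\alpha y(t)+\lambda\beta f'(p(t-1))y(t-1),\qquad\lambda\in\CC.$$
The substitution $v(t)=e^{\alpha t}y(t)$ turns it into
\be\label{eq:v}
\dot v(t)=\lambda c(t-1)v(t-1),\qquad c(t)=e^\alpha\beta f'(p(t)).
\ee
Let $U_\lambda(t,s)$ be the operator on $C([-1,0],\CC)$ that sends $v(s+\cdot)$ to $v(t+\cdot)$. One unit step is given by
\be\label{eq:step}
(U_\lambda(s+1,s)\psi)(t)=\psi(0)+\lambda\int_{-1}^t\psi(r)c(s+r)\,dr,\qquad t\in[-1,0].
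\ee
The period map of the equation for $y$ is conjugate to the compact operator
$$M_\lambda=e^{-\alpha\omega}U_\lambda(s+\omega,s).$$
Its eigenvalues $\mu_j(\lambda)=\mu_j(M_\lambda)$ do not depend on $s$. They are the \textbf{extended characteristic multipliers}. Since $M_\lambda$ maps continuous functions to $C^1$ functions, the $\mu_j(\lambda)$ and their multiplicities are the same on $C([-1,0],\CC)$, on $V$ and on the Sobolev space $H^1(-1,0)$. The solution $y=\dot p$ shows that 1 is an eigenvalue of $M_1$.

\subsection{Relation to stability of a synchronous SOPS}

The following is \cite[Theorem 2.2]{LL}. We recall the proof to show that it uses only $f\in C^1$.

\begin{prop}\label{prop:msf}
If $p$ is linearly stable and $\rho(M_\lambda)<1$ for all $\lambda\in\sigma_{-1}(G)$, then $(p,\dots,p)$ is stable. If $\rho(M_\lambda)>1$ for some eigenvalue $\lambda$ of $G$, then $(p,\dots,p)$ is unstable.
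\end{prop}

\begin{proof}
Choose a basis of $\CC^n$ in which $G$ is triangular, with diagonal $\lambda_1,\dots,\lambda_n$. The period map of the linearization of \eqref{eq:cdde} is then block triangular, with diagonal blocks conjugate to $M_{\lambda_1},\dots,M_{\lambda_n}$. Its nonzero eigenvalues, counted with multiplicity, are those of the blocks. The principle of linearized stability for periodic orbits \cite[Chapter 10]{Hale} gives both claims.
\end{proof}

\subsection{Asymptotic characterization}

In the next two theorems Assumption \ref{ass} holds, and an arbitrary SOPS is chosen for each large $\beta$. They are proved in Sections \ref{sec:limits} and \ref{sec:trace}, respectively.

\begin{theorem}\label{thm:local}
As $\beta\to\infty$, $\mu_1(\lambda)\to\nd(\lambda)$ and $\mu_2(\lambda)\to0$, uniformly on bounded subsets of $\CC$.
\end{theorem}

\begin{theorem}\label{thm:trace}
For large $\beta$, the function $T_\beta(\lambda)=\sum_j\mu_j(\lambda)$ is a polynomial of degree at most $\lfloor\od\rfloor$, and $T_\beta\to\nd$ uniformly on bounded sets. Moreover, there are constants $\theta\in(0,1)$, $\kappa<2$ and $C$ such that, for large $\beta$,
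\be\label{eq:tracebound}
|T_\beta(\lambda)|\le C(1+|\lambda|)^\kappa\rho(M_\lambda)^{1-\theta}\qquad\text{for all }\lambda\in\CC.
\ee
\end{theorem}

\section{Convergence of normalized SOPS}\label{sec:sops}

This section uses only conditions 1 and 2. The function $u=x/\beta$ solves
\be\label{eq:u}
\dot u(t)=-\alpha u(t)+h(t-1),\qquad h(t)=f(\beta u(t)).
\ee
A \textbf{normalized SOPS} is $u=p/\beta$, translated so that it changes sign from negative to positive at $t=0$.

Let $f^\diamond$ equal $b$ on $(-\infty,0)$ and $-a$ on $(0,\infty)$. Put $z=1+\tau_1$, and let $\pd$ be the $\od$-periodic function with
$$\pd(t)=bP(t)\ \text{ on }[-\tau_2,1],\qquad\pd(t)=-aP(t-z)\ \text{ on }[1,z+1].$$
By \eqref{eq:omega} it is continuous. Its zero set is $\Iset=\{0,z\}+\od\Z$, and its set of corners is $\Jset=\Iset+1$. Off $\Jset$ it solves
\be\label{eq:limit}
\dot u(t)=-\alpha u(t)+f^\diamond(u(t-1)).
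\ee
From \eqref{eq:omega} we also get $e^{\alpha(1+\tau_1)}=(1-\vr_2)/\vr_1$ and $e^{\alpha(1+\tau_2)}=(1-\vr_1)/\vr_2$. Hence
\be\label{eq:nuprod}
\nd(\lambda)=e^{-\alpha\od}(1-\lambda/\vr_1)(1-\lambda/\vr_2).
\ee

\begin{prop}\label{prop:shape}
Let $u_k$ be normalized SOPS with gains $\beta_k\to\infty$ and periods $\omega_k$. Then $\omega_k\to\od$, and $u_k\to\pd$ locally uniformly on $\R$.
\end{prop}

\begin{proof}
We first bound the amplitude from below. Let $u=p/\beta$ for an SOPS $p$, and put $w(t)=e^{\alpha t}u(t)$, so that $\dot w(t)=e^{\alpha t}h(t-1)$. If $s<s'$ are consecutive zeros, then $|w|$ increases on $[s,s+1]$ and decreases on $[s+1,s']$. Let $A$ be the largest value of $|u(s+1)|$ over the zeros $s$. Then $A\le\sup|f|$ and $|u|\le e^\alpha A$, so $u$ and $\dot u$ are bounded independently of $\beta$.

After a translation, and after replacing $(f,u)$ by $(-f(-\,\cdot),-u)$ if necessary, we may assume $u(0)=0$ and $u(1)=A$. The replacement exchanges $a$ and $b$ and does not affect the claim. Conditions 1 and 2 give
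$$C^{-1}\min(|\xi|,1)\le|f(\xi)|\le C\min(|\xi|,1).$$
Since $w$ increases on $[0,1]$, it follows that
\be\label{eq:quasi}
|h(s)|\le C|h(t)|,\qquad0\le s\le t\le1.
\ee
Hence for $0\le\tau\le1$,
$$w(1)-w(1+\tau)=\tau\int_0^1e^{\alpha(\tau t+1)}|h(\tau t)|\,dt\le C\tau\,(w(1)-w(2))\le C\tau A.$$
So there is $\tau_0\in(0,1)$, independent of $\beta$, such that $u\ge A/C$ on $[1,1+\tau_0]$. Then
$$CA\ge w(2)-w(2+\tau_0)\ge C^{-1}\min(\beta A,1).$$
For $\beta>C^2$ this forces $A\ge C^{-2}$.

Now translate each $u_k$ in this way and pass to a subsequence that converges locally uniformly to a Lipschitz function $u$. Then $u(1)>0$, and $u$ satisfies \eqref{eq:limit} wherever $u(t-1)\ne0$. In particular $u$ has a first zero $s_1>1$, and $w=e^{\alpha t}u$ is strictly decreasing on $[2,s_1+1]$. If $s_1<2$, then \eqref{eq:quasi} gives
$$w_k(1)-w_k(s_1)=\int_0^{s_1-1}e^{\alpha(s+1)}|h_k(s)|\,ds\le C|h_k(t)|,\qquad t\in[s_1-1,1].$$
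The left side tends to $w(1)>0$, and $h_k\le0$ on $[0,1]$. So $w$ is strictly decreasing on $[s_1,2]$ as well. In all cases, $u<0$ on $(s_1,s_1+1]$.

By \eqref{eq:limit}, $u$ has a next zero $s_2>s_1+1$, and $\dot u=-\alpha u+b$ on $(s_1+1,s_2+1)$. Thus $u(s_2+t)=\pd(t)$ for $t\in[0,1]$, and then for all $t\ge0$ by the method of steps. The zeros of $\pd$ are sign changes, and the zeros of $u_k$ are more than 1 apart. So for large $k$ the function $u_k$ has exactly one zero near each of $s_2$, $s_2+z$ and $s_2+\od$, and no other zero between them. This proves the claim along the subsequence. Since every subsequence has a further subsequence of this kind, the proposition follows.
\end{proof}

\section{Limits of the extended characteristic multipliers}\label{sec:limits}

Assumption \ref{ass} holds in this section and the next. For the rest of the paper we put
$$\eta=\tfrac13\min(1,\tau_1,\tau_2),\qquad I_0=[-\eta,1-\eta].$$
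The distance between $\Iset$ and $\Jset$ is $3\eta$.

The uniqueness proof needs our estimates for some nonperiodic solutions too. Given $\beta_k\to\infty$, we call a sequence of continuous functions $u_k:[-\eta,\infty)\to\R$ \textbf{admissible} if $u_k$ solves \eqref{eq:u} with $\beta=\beta_k$ for $t>1-\eta$, its restriction to $I_0$ is $C^1$, and
$$u_k(0)=0,\qquad\|\dot u_k-\dpd\|_{I_0}\to0.$$
The derivative $\dot u_k$ may jump at $1-\eta$. We tacitly cut intervals at this point and use one-sided derivatives there. We write
$$h_k=f(\beta_ku_k),\qquad c_k=e^\alpha\beta_kf'(\beta_ku_k),\qquad B_k(t)=\int_0^tc_k(s)\,ds.$$

\subsection{Convergence of the coefficient in $q$-variation}

\begin{prop}\label{prop:coef}
Let $(u_k)$ be either an admissible sequence or a sequence of normalized SOPS with $\beta_k\to\infty$. Let $J$ be a compact interval in the domain of the $u_k$.
\begin{itemize}
\item[(i)] If $J\cap\Jset=\emptyset$, then $\|\dot u_k-\dpd\|_J\to0$. In particular, a sequence of normalized SOPS is admissible.
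\item[(ii)] The sequence $[B_k]_J$ is bounded. It tends to $0$ if $J\cap\Iset=\emptyset$.
\item[(iii)] $\int_{-\eta}^\eta c_k\to-1/\vr_2$ and $\int_{z-\eta}^{z+\eta}c_k\to-1/\vr_1$.
\end{itemize}
\end{prop}

\begin{proof}
In both cases $u_k\to\pd$ locally uniformly. For SOPS this is Proposition \ref{prop:shape}. For admissible sequences it follows from the method of steps and dominated convergence, because $\Iset$ is discrete. By \eqref{eq:u}, the derivatives $\dot u_k$ are locally bounded and converge to $\dpd$ locally uniformly off $\Jset$. Here and below, the required bounds for $\dot u_k$ on $I_0$ hold by hypothesis in the admissible case. Put $4\gamma=e^{-\alpha}\min(a,b)$. Then
\be\label{eq:gamma}
|\dpd|\ge4\gamma,\qquad b-\alpha\pd\ge4\gamma,\qquad a+\alpha\pd\ge4\gamma.
\ee

\textbf{The turning points.} Let $t_*\in\Jset$ and $N=[t_*-\eta,t_*+\eta]$. For large $k$ we have $|\dot u_k|\ge\gamma$ on $N-1$, and $u_k$ has one zero $t_k-1$ there. Hence $|u_k(t-1)|\ge\gamma|t-t_k|$ on $N$. Choose $L$ so that $|f-f^\diamond|\le\gamma$ outside $(-\gamma L,\gamma L)$. By \eqref{eq:u} and \eqref{eq:gamma}, for large $k$,
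$$|\dot u_k(t)|\ge\gamma\qquad\text{if }t\in N\text{ and }|t-t_k|\ge L/\beta_k.$$
Call the remaining interval $|t-t_k|\le L/\beta_k$ a \emph{layer}. On $N$ the functions $|u_k|$ are bounded away from zero for large $k$, so condition 4 gives
$$\int_{\rm layer}|c_k|\le2Le^\alpha\sup_N|f'(\beta_ku_k)|\to0.$$
Since $\dot h_k=e^{-\alpha}c_k\dot u_k$, the total variations of both $B_k$ and $h_k$ over a layer tend to 0. Removing the layers from $J$ leaves a bounded number of intervals on which $u_k$ is $C^1$ and $|\dot u_k|\ge\gamma$. Call these intervals \emph{regular}.

\textbf{Proof of (i).} On a regular interval $u_k$ is monotone, so the $q$-variation of $h_k$ equals that of $f$ over the range of $\beta_ku_k$. If $J\cap\Iset=\emptyset$, this range escapes to infinity. By condition 3 and \eqref{eq:additive},
\be\label{eq:h}
\sup_k\,[h_k]_J<\infty,\qquad\text{and}\qquad[h_k]_J\to0\ \text{ if }J\cap\Iset=\emptyset.
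\ee
By \eqref{eq:u}, $[\dot u_k]_J$ is therefore bounded for every $J$. If $J\cap\Jset=\emptyset$ and \eqref{eq:u} holds on $J$, then $f^\diamond(\pd)$ is constant on $J-1$, and
$$[\dot u_k-\dpd]_J\le\alpha\int_J|\dot u_k-\dpd|+[h_k]_{J-1}\to0.$$

\textbf{Proof of (ii).} On a regular interval $I$ we have $dB_k=e^\alpha\,dh_k/\dot u_k$, and $\|1/\dot u_k\|_I\le\gamma^{-1}+\gamma^{-2}[\dot u_k]_I$ is bounded. So \eqref{eq:young} gives $[B_k]_I\le C[h_k]_I$. Now sum over the regular intervals and the layers, and use \eqref{eq:h}.

\textbf{Proof of (iii).} Let $0<\ve<\eta$ and $I=[-\ve,\ve]$. By (ii) and \eqref{eq:young},
$$\int_{-\eta}^\eta c_k=e^\alpha\,\frac{h_k(\ve)-h_k(-\ve)}{\dot u_k(-\ve)}+O\big([1/\dot u_k]_I[h_k]_{[-\eta,\eta]}\big)+o(1).$$
The first term tends to $-e^\alpha(a+b)/(be^{\alpha\ve})$. By (i) and \eqref{eq:h}, the second has upper limit at most $C\ve$ in modulus. Letting $\ve\to0$ gives $-1/\vr_2$. At $z$ the increment of $h_k$ tends to $a+b$ and $\dpd(z)=-a$, so the same argument gives $-1/\vr_1$.
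\end{proof}

\subsection{Approximation by operators of rank one}

Put $J_2=[z+1+\eta,\od+1-\eta/2]$. This interval is disjoint from $\Jset$, and its interior contains $\od+I_0$.

\begin{lem}\label{lem:rankone}
Let $(u_k)$ be admissible. Let $v$ solve \eqref{eq:v} for $t>1-\eta$, with coefficient $c_k$ and with $v=\psi$ on $I_0$, where $\psi$ is continuous and $\|\psi\|_{I_0}<\infty$. Define
$$\ell_{k,\lambda}(\psi)=\Big(1-\frac\lambda{\vr_1}\Big)\Big(\psi(1-\eta)+\lambda\int_{-\eta}^\eta\psi\,dB_k\Big).$$
Then, uniformly in $\psi$ and for $\lambda$ in bounded sets,
$$|\ell_{k,\lambda}(\psi)|\le C\|\psi\|_{I_0},\qquad\|v-\ell_{k,\lambda}(\psi)\one\|_{J_2}\le o(1)\|\psi\|_{I_0}.$$
\end{lem}

\begin{proof}
Let $\|\psi\|_{I_0}=1$. The first bound follows from \eqref{eq:young} and Proposition \ref{prop:coef}(ii). For $J\subset[1-\eta,\infty)$, equations \eqref{eq:v} and \eqref{eq:young} give
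\be\label{eq:vJ}
[v]_J\le C|\lambda|\,\|v\|_{J-1}[B_k]_{J-1}.
\ee
By induction over unit steps, $\|v\|_J$ is bounded on every compact interval. Let $J_1=[1+\eta,z+1-\eta]$. Neither $J_1-1$ nor $J_2-1$ meets $\Iset$, so $[v]_{J_1}\to0$ and $[v]_{J_2}\to0$. Next,
$$v(1+\eta)=\psi(1-\eta)+\lambda\int_{-\eta}^\eta\psi\,dB_k,\qquad v(z+1+\eta)=v(z+1-\eta)+\lambda\int_{z-\eta}^{z+\eta}v\,dB_k.$$
Since $[z-\eta,z+\eta]\subset J_1$, by \eqref{eq:young} we may replace $v$ by the constant $v(1+\eta)$ on the right of the second identity, with error $o(1)$. Proposition \ref{prop:coef}(iii) then gives $v(z+1+\eta)=\ell_{k,\lambda}(\psi)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}
Take any sequence of normalized SOPS with $\beta_k\to\infty$. Use the base time $s=1-\eta$ and identify $[-1,0]$ with $I_0$. For large $k$ we have $\omega_k+I_0\subset J_2$. By Lemma \ref{lem:rankone}, $\|M_\lambda-R\|\to0$ on $V$, where $R\psi=e^{-\alpha\omega_k}\ell_{k,\lambda}(\psi)\one$. The operators $R$ are uniformly bounded and satisfy $R^2=\nu R$, with $\nu=e^{-\alpha\omega_k}\ell_{k,\lambda}(\one)$. By Proposition \ref{prop:coef}(iii) and \eqref{eq:nuprod}, $\nu\to\nd(\lambda)$. All of this is uniform for bounded $\lambda$.

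Fix $\ve>0$. The resolvent
$$(\mu-R)^{-1}=\frac1\mu+\frac R{\mu(\mu-\nu)}$$
is uniformly bounded outside the open discs of radius $\ve$ about $0$ and $\nu$. So for large $k$ the spectrum of $R+t(M_\lambda-R)$ lies in these discs for all $t\in[0,1]$. If $|\nu|>3\ve$, continuity of the spectral projection in $t$ shows that $M_\lambda$ has exactly one eigenvalue in the disc about $\nu$, and that it is simple. Then $|\mu_1-\nu|<\ve$ and $|\mu_2|<\ve$. If $|\nu|\le3\ve$, then $|\mu_2|\le|\mu_1|\le4\ve$. As $\ve$ was arbitrary, the theorem follows.
\end{proof}

\section{Extended characteristic multipliers for large $\lambda$}\label{sec:trace}

\subsection{Decay of the multipliers}

Let $B$ be a primitive of $c$. By Propositions \ref{prop:shape} and \ref{prop:coef}(ii) and periodicity, $[B]_{[s-1,s]}\le C$ for all $s\in\R$, all large $\beta$ and all SOPS. We work on $V$ and write $\Lambda=1+|\lambda|$.

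\begin{lem}\label{lem:approx}
For large $\beta$, and for all $s\in\R$, $t\in[0,1]$, $\lambda\in\CC$ and $j\ge1$,
$$\|U_\lambda(s+t,s)\|\le C\Lambda,\qquad a_j(U_\lambda(s+1,s))\le C\Lambda j^{-1/q}.$$
\end{lem}

\begin{proof}
The first bound follows as in \eqref{eq:vJ}. For the second, translate so that $s=0$, and let $n\ge1$. By \eqref{eq:additive}, $[B]_J$ is continuous in the endpoints of $J$ and its $q$th power is superadditive. So we can divide $[-1,0]$ into at most $n+1$ intervals $I_i$ with $[B]_{I_i}\le Cn^{-1/q}$.

For $\psi\in V$, let $\psi^\circ$ be the step function that equals, on each $I_i$, the value of $\psi$ at the left endpoint. Put $g(t)=\int_{-1}^t(\psi-\psi^\circ)\,dB$, and let $\tilde g$ be the piecewise linear interpolant of $g$ at the division points. By \eqref{eq:young},
$$[g-\tilde g]_{I_i}\le2[g]_{I_i}\le Cn^{-1/q}[\psi]_{I_i}.$$
The function $g-\tilde g$ vanishes at all division points. Any increment across division points is therefore a sum of two increments within single intervals $I_i$. Hence
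$$\sup|g-\tilde g|^q\le[g-\tilde g]_{[-1,0]}^q\le2^q\sum_i[g-\tilde g]_{I_i}^q\le\frac Cn[\psi]_{[-1,0]}^q.$$
By \eqref{eq:step}, the operator $\psi\mapsto\lambda(g-\tilde g)$ differs from $U_\lambda(1,0)$ by an operator of rank at most $2n+3$. So $a_{2n+4}(U_\lambda(1,0))\le C|\lambda|n^{-1/q}$. Together with the first bound, this proves the second.
\end{proof}

\begin{lem}\label{lem:sum}
Let $\theta>q/\od$ and $\kappa>\theta\od$. Then for large $\beta$ and all $\lambda\in\CC$,
$$\sum_j|\mu_j(\lambda)|^\theta\le C\Lambda^\kappa.$$
\end{lem}

\begin{proof}
Fix large integers $m,n$ with
$$m<n\od<m+2,\qquad\frac{m\theta}{nq}>1,\qquad\frac{(m+2)\theta}n\le\kappa.$$
For large $\beta$ we have $m<n\omega<m+2$. Then $M_\lambda^n=e^{-\alpha n\omega}U_\lambda(s+n\omega,s)$, and the last operator is a product of $m$ unit steps and two steps of length at most 1. Lemma \ref{lem:approx} and the product rule for approximation numbers give $a_j(M_\lambda^n)\le C\Lambda^{m+2}j^{-m/q}$. Now apply \eqref{eq:weyl} to $M_\lambda^n$ with $r=\theta/n$.
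\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}

\begin{proof}
On $H^1(-1,0)$, each step of length at most 1 is a bounded operator that is affine in $\lambda$. For a unit step both terms in \eqref{eq:step} are Hilbert--Schmidt. Indeed, the first has rank one, and the second factors through the Hilbert--Schmidt embedding $H^1\to L^2$. Since $\omega>2$, the operator $M_\lambda$ contains two unit steps, so it is a polynomial in $\lambda$ with trace class coefficients. By Lidskii's theorem, $T_\beta$ is a polynomial. Lemma \ref{lem:sum} with $\theta=1$ and $\od<\kappa<\lfloor\od\rfloor+1$ shows that its degree is at most $\lfloor\od\rfloor$.

Because $q<2<\od$, we can choose $\theta\in(q/\od,2/\od)\subset(0,1)$ and $\kappa\in(\theta\od,2)$. Lemma \ref{lem:sum} then gives
$$|T_\beta(\lambda)|\le C\Lambda^\kappa|\mu_1(\lambda)|^{1-\theta},\qquad|T_\beta(\lambda)-\mu_1(\lambda)|\le C\Lambda^\kappa|\mu_2(\lambda)|^{1-\theta}.$$
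The first bound is \eqref{eq:tracebound}. The second, with Theorem \ref{thm:local}, shows that $T_\beta\to\nd$.
\end{proof}

\subsection{Coefficients that vanish on a unit interval}

The next formula is used in our counterexamples. It applies to \eqref{eq:v} with any bounded measurable coefficient $c$ of period $\omega>2$, and it needs no assumption on $f$.

\begin{lem}\label{lem:gap}
If $c=0$ on $[s-1,s]$, then $M_\lambda=e^{-\alpha\omega}U_\lambda(s+\omega,s)$ has rank at most one, and $M_\lambda^2=T(\lambda)M_\lambda$, where
\be\label{eq:T}
T(\lambda)=\mu_1(\lambda)=e^{-\alpha\omega}\Big(1+\sum_{m\ge1}\lambda^m\int_{\Delta_m}c(t_1)\cdots c(t_m)\,dt_1\cdots dt_m\Big).
\ee
Here $\Delta_m$ is the set of points of $[s,s+\omega-1]^m$ with $t_{i+1}\ge t_i+1$ for all $i<m$.
\end{lem}

\begin{proof}
By \eqref{eq:step}, $U_\lambda(s+1,s)\psi=\psi(0)\one$. Hence $M_\lambda\psi=\psi(0)M_\lambda\one$, and the claims hold with $T(\lambda)=(M_\lambda\one)(0)=e^{-\alpha\omega}v(s+\omega)$. Here $v=1$ on $[s-1,s+1]$, and $v(t)=1+\lambda\int_s^{t-1}cv$ for $t\ge s+1$. Iterating this identity gives the finite sum \eqref{eq:T}.
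\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:scalar}}

\begin{proof}
An SOPS exists for large $\beta$ by \cite{HT,Nussbaum}. By Theorem \ref{thm:local}, every SOPS has $|\mu_2(1)|<1$ when $\beta$ is large. As 1 is an eigenvalue of $M_1$, the SOPS is linearly stable.

Suppose there are distinct normalized SOPS $u_k^0$ and $u_k^1$ with the same gain $\beta_k\to\infty$. For $r\in[0,1]$, let $u_k^r$ be the solution of \eqref{eq:u} that equals $(1-r)u_k^0+ru_k^1$ on $I_0$. Every sequence $(u_k^{r_k})$ is admissible, so the limits in Section \ref{sec:limits} are uniform in $r$. We drop the index $k$.

By the method of steps, $u^r(t)$ is $C^1$ in $(r,t)$ for $t>1-\eta$. The function $v=e^{\alpha t}\partial_ru^r$ solves \eqref{eq:v} along $u^r$ with $\lambda=1$, and its initial value on $I_0$ is $\psi=e^{\alpha t}(u^1-u^0)\ne0$. By Proposition \ref{prop:coef}(i), $u^r$ has a unique zero $\omega(r)$ within $\eta$ of $\od$. This zero is simple, is a $C^1$ function of $r$, and tends to $\od$. Put
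$$Q(r,t)=e^{\alpha t}u^r(\omega(r)+t),\qquad t\in I_0.$$
Since $\omega(0)$ and $\omega(1)$ are the periods of $u^0$ and $u^1$, we have $Q(1,\cdot)-Q(0,\cdot)=\psi$. Implicit differentiation gives, with $\omega=\omega(r)$,
$$\partial_rQ(r,t)=e^{-\alpha\omega}\Big(v(\omega+t)-v(\omega)\frac{e^{\alpha t}\dot u^r(\omega+t)}{\dot u^r(\omega)}\Big).$$
On $J_2$ we have $\dpd(t)=be^{-\alpha(t-\od)}$. By Proposition \ref{prop:coef}(i), the fraction therefore tends to $\one$ in the norm $\|\cdot\|_{I_0}$. Lemma \ref{lem:rankone} now yields $\|\partial_rQ(r,\cdot)\|_{I_0}\le o(1)\|\psi\|_{I_0}$. Integrating in $r$ gives $\|\psi\|_{I_0}\le o(1)\|\psi\|_{I_0}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Theorem \ref{thm:trace} and Hurwitz's theorem, two zeros of $T_\beta$ converge to $\vr_1,\vr_2\in(0,1)$, and all the others tend to infinity. Let $Z_\beta$ be the set of the others. They number at most $\lfloor\od\rfloor-2$, counted with multiplicity.

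Suppose $|\lambda|\ge2$ and $|1-\lambda/\zeta|\ge\delta$ for all $\zeta\in Z_\beta$. Factoring $T_\beta$ and using $T_\beta(0)\to\nd(0)>0$, we obtain for large $\beta$
$$|T_\beta(\lambda)|\ge C^{-1}\delta^{\lfloor\od\rfloor-2}(|\lambda|-1)^2.$$
Compare this with \eqref{eq:tracebound}, where $\kappa<2$. We find a radius $R=R(\alpha,f,\delta)$ such that $\rho(M_\lambda)>1$ for every such $\lambda$ with $|\lambda|>R$. On $|\lambda|\le R$, Theorem \ref{thm:local} gives $\big|\rho(M_\lambda)-|\nd(\lambda)|\big|<\delta$ for large $\beta$. Both parts now follow from Theorem \ref{thm:scalar} and Proposition \ref{prop:msf}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

\begin{proof}
If $\od<3$, then $Z_\beta$ is empty. This proves (i).

\textbf{Proof of (ii) when $\od>3$.} For $0<\ell<\pd(1)$, the set $\{t\in(0,z):\pd(t)>\ell\}$ is an interval $(s_1,s_2)$. Its length decreases continuously from $z>1$ to 0 as $\ell$ increases. Choose $\ell$ so that $1<s_2-s_1<\od-2$, and put
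$$E=\bigcup_{j\ge1}[\ell j!,(b+1)j!].$$
Let $f$ be a nonincreasing function satisfying conditions 1 and 2 and \eqref{eq:X}, such that for large $|\xi|$ we have $f'(\xi)=0$ exactly when $\xi\in E$. Call such a function \emph{special} for $(a,b)$.

Choose $[s-1,s]\subset(s_1,s_2)$. The interval $(s_2,s_1+\od)$ is longer than 2. So it contains points $t_1<t_2<t_3$, more than 1 apart, at which $\pd\ne0$. At these points $\pd<\ell$. Now take $\beta=j!$ with $j$ large, and apply Proposition \ref{prop:shape}. On $[s-1,s]$ the SOPS takes values in $E$, because $\ell<\pd\le b$ there. Thus $c=0$ on $[s-1,s]$. The values $p(t_i)$ are large in modulus and lie outside $E$, so $c(t_i)<0$.

Lemma \ref{lem:gap} gives $\rho(M_\lambda)=|T_\beta(\lambda)|$. The cubic coefficient in \eqref{eq:T} is nonzero, since $c\le0$ and $(t_1,t_2,t_3)$ is interior to $\Delta_3$. Hence $Z_\beta$ contains a point $\zeta$, and $\rho(M_\zeta)=\rho(M_{\bar\zeta})=0$. The synchronous SOPS for $G_\zeta$ is therefore stable, and $|\zeta|\to\infty$ as $j\to\infty$.

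\textbf{Proof of (ii) when $\od=3$.} By symmetry assume $a\ge b$. For $k\ge3$ put $a_k=a(1-1/k)$ and $b_k=b(1-2/k)$. By \eqref{eq:omega}, the limiting period is a strictly increasing function of $a/b+b/a$. So it exceeds 3 for each pair $(a_k,b_k)$.

We construct special functions $f_k$ for these pairs inductively, starting from any $f_3$. Given $f_k$, the previous case provides $\beta_k\ge k$ and $|\zeta_k|\ge k$ such that the SOPS is linearly stable and $\rho(M_{\zeta_k})=0$. Choose $R_k>R_{k-1}+1$ (with $R_2=0$) so large that $(-R_k,R_k)$ contains the range of this SOPS, and so that
$$|\xi f_k'(\xi)|<1/k\quad\text{for }|\xi|\ge R_k,\qquad|f_k(\pm R_k)-f_k(\pm\infty)|<1/k.$$
Let $f_{k+1}$ be special for $(a_{k+1},b_{k+1})$, equal to $f_k$ on $[-R_k,R_k]$, and such that $|\xi f_{k+1}'(\xi)|\le1/k$ elsewhere. This is possible because $a_{k+1}>a_k$, $b_{k+1}>b_k$, and $\int d\xi/|\xi|$ diverges at both ends of the complement of each set $E$. The limit $f=\lim f_k$ is nonincreasing, has limits $-a$ and $b$, and satisfies conditions 1 and 2 and \eqref{eq:X}. At gain $\beta_k$ it retains the SOPS of $f_k$, with the same operators $M_\lambda$.
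\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Both examples satisfy conditions 1 and 2 with $a=2$ and $b=1$, and both have $f=1$ on $(-\infty,-3]$. For such $f$, let $\hat u$ be the solution of \eqref{eq:u} with $\hat u=P$ on $[-1,0]$, and put
$$\Gamma(f,\beta)=e^\alpha\int_{-1}^2\beta f'(\beta\hat u(t))\,dt.$$
Note that $\hat u=P$ up to time $1-3/\beta$.

\begin{lem}\label{lem:quadratic}
For such $f$ and large $\beta$, every SOPS satisfies
$$\mu_1(\tfrac12)=\tfrac14+\tfrac14e^{-\alpha\omega}\big(3+\Gamma(f,\beta)\big).$$
\end{lem}

\begin{proof}
Here $\tau_1\le\frac12$, so $z<2-\eta$. By Proposition \ref{prop:shape}, for large $\beta$ every normalized SOPS has $\beta u<-3$ on $[-1-\eta,-\eta]$ and on $[2-\eta,\omega-\eta]$. So $c=0$ on both intervals. Lemma \ref{lem:gap} applies with $s=-\eta$, and $T$ has degree at most 2.

On $[-\eta,0]$ we have $\dot u=-\alpha u+1$, so $u=P$ there. On $[-1,-\eta]$ both $\beta u$ and $\beta P$ are less than $-3$. Hence $u=\hat u$ on $[-\eta,\infty)$, and the integral of $c$ over a period is $\Gamma=\Gamma(f,\beta)$. Thus $T(0)=e^{-\alpha\omega}$ and $T'(0)=e^{-\alpha\omega}\Gamma$. Also $T(1)=1$, since 1 is an eigenvalue of $M_1$. These three values determine
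$$T(\lambda)=\lambda^2+e^{-\alpha\omega}(1-\lambda)(1+\lambda+\Gamma\lambda),$$
and it remains to set $\lambda=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
By Lemma \ref{lem:quadratic} and Proposition \ref{prop:msf}, it suffices to arrange that $\Gamma(f,\beta_k)\to\infty$.

\textbf{A small perturbation with a large effect.} Let $J=(0.19,0.21)$. Let $\tau:\R\to[0,1]$ be smooth and nondecreasing, rising from 0 to 1 within a compact subset of $J$. For $\ve>0$ and $m\ge1$, define real functions $\chi_1,\chi_2\in C_c^\infty(J)$ by
$$\chi_1(t)+i\chi_2(t)=\ve\sum_{j=1}^m2^{-j}\big(e^{2\pi i4^j\tau(t)}-1\big).$$
The sum is $\frac12$-H\"older in $\tau$, uniformly in $m$, because $\sum_j2^{-j}\min(2,2\pi4^jr)\le Cr^{1/2}$. So $\chi_1$ and $\chi_2$ have supremum and 2-variation at most $C\ve$. By orthogonality, $\int\chi_1\,d\chi_2=\pi m\ve^2$.

For small $\ve$ put $\varphi_1=4\chi_1/(2\chi_1-1)$. Then $|\varphi_1|\le\frac12$ and $1/(\varphi_1-2)=\chi_1-\frac12$. The map
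$$Y(t)=1-2t+\int_0^t\varphi_1$$
is a decreasing diffeomorphism of $\R$, and $Y(J)\subset(0.57,0.63)$. Put $\varphi_2=\chi_2\circ Y^{-1}$ and $\varphi=\varphi_1+\varphi_2$. The supremum and 2-variation of $\varphi$ are at most $C\ve$, uniformly in $m$, whereas
\be\label{eq:area}
\int_J\varphi_2'(Y(t))\,dt=\int_J\frac{d\chi_2}{\varphi_1-2}=\pi m\ve^2.
\ee

Let $g$ satisfy conditions 1 and 2, with $g=1$ on $(-\infty,-3]$ and $g=-2$ near $+\infty$. Put $f=g+\varphi(\cdot/\beta)$, and let $\beta\to\infty$ with $g$ and $\varphi$ fixed. Since $\alpha=0$, we have $\hat u(t)=t$ and $\frac d{dt}\hat u(1+t)=f(\beta t)$ for $-1\le t\le1-3/\beta$. Hence $\hat u(1+t)=Y(t)+O(1/\beta)$ uniformly on $[0,0.57]$. For large $\beta$, the integral $\Gamma(f,\beta)$ splits as follows.
\begin{itemize}
\item On $[-1,0.7]$ we have $\hat u(t)=t$. The contribution is $-2-1=-3$.
\item On $[0.7,1.1]$ we have $\hat u\ge0.7$. The contribution is $0$.
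\item On $[1.1,1.25]$ the integrand is $\varphi_2'(\hat u)$. By \eqref{eq:area} the contribution tends to $\pi m\ve^2$.
\item On $[1.25,1.55]$ the function $\hat u$ has slope $-2$ and runs from $0.5\pm0.02$ to $-0.1\pm0.02$. The contribution is $-3/2$.
\item On $[1.55,2]$ we have $\hat u\le-0.08$. The contribution is $0$.
\end{itemize}
Thus $\Gamma(f,\beta)\to\pi m\ve^2-9/2$, which is as large as we wish for any given $\ve$.

\textbf{Summing the perturbations.} Start from a nonincreasing $f_0$ with the properties of $g$. Define $f_k=f_{k-1}+\varphi^{(k)}(\cdot/\beta_k)$ by choosing first $\ve$, then $m$, then $\beta_k\ge100\beta_{k-1}$. We make the choices so that $\Gamma(f_k,\beta_k)\ge k$, and so that the $k$th perturbation is supported where $f_{k-1}=-2$ and has supremum, derivative and 2-variation at most $2^{-k}$. The limit $f$ satisfies conditions 1, 2 and 4 and has finite 2-variation. Since $\hat u\le1$ on $[-1,2]$, the later perturbations do not affect $\Gamma(\cdot,\beta_k)$. So $\Gamma(f,\beta_k)\ge k$.
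\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
On $(-\infty,0]$ let $f$ be $C^1$ and nonincreasing, with $f(0)=0$, $f'(0)=-1$ and
$$f=1\ \text{ on }(-\infty,-3],\qquad f=1-e^{-\alpha}\ \text{ on }[-2,-1].$$
This already determines $\hat u$ on $[-1,1]$. Let $J_\beta=\{t\in[0,1]:\beta P(t-1)\in[-2,-1]\}$. Then $J_\beta\subset[1-2/\beta,1]$ and $\beta|J_\beta|\to1$. On $J_\beta$ we have $\hat u=P(1)+O(1/\beta)$. Since $\alpha P(1)=1-e^{-\alpha}$, equation \eqref{eq:u} shows that $\hat u$ has slope $O(1/\beta)$ on $J_\beta$. So $K_\beta=\beta\hat u(J_\beta)$ is an interval of length $O(1/\beta)$, located at $\beta P(1)+O(1)$.

Take $\beta_k=2^k$ and $S=4+5e^{\alpha\od}$. The intervals $K_{\beta_k}$ are eventually disjoint and have summable lengths. We can therefore extend $f$ to $[0,\infty)$ so that $f'$ is continuous with values in $[-S,0]$, $f'=-S$ on $K_{\beta_k}$ for all large $k$, and $f(\infty)=-2$. Then $\Gamma(f,\beta_k)\le-e^\alpha S\beta_k|J_{\beta_k}|\le-S$ for large $k$. Lemma \ref{lem:quadratic} gives $\mu_1(\frac12)<-1$ for large $k$, and Proposition \ref{prop:msf} applies.
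\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}

Here $w=-c=-\beta f'(p)$ is positive and has period 2, so $M_\lambda=U_\lambda(2,0)^2$. The nonzero eigenvalues of $M_\lambda$ are therefore the numbers $m^4$, $m\ne0$, for which \eqref{eq:v} has a nontrivial solution with $v(t+2)=-m^2v(t)$. Put $\kappa=\lambda/m$, $X(t)=v(t)$ and $Y(t)=mv(t-1)$ for $t\in[0,1]$. Such solutions correspond exactly to the nontrivial solutions of
\be\label{eq:bvp}
\dot X=-\kappa w(t-1)Y,\qquad\dot Y=\kappa w(t)X,\qquad(Y(1),-X(1))=m\,(X(0),Y(0)).
\ee
The linear map $(X(0),Y(0))\mapsto(Y(1),-X(1))$ has determinant 1. Let $D(\kappa)$ be its trace. The characteristic equation is then
\be\label{eq:char}
D(\kappa)=m+m^{-1},\qquad\lambda=\kappa m.
\ee
The Picard series shows that $D$ is odd, entire of exponential type, and real on $\R$, with
$$D(\kappa)=W\kappa-W'\kappa^3+O(\kappa^5),\qquad W=\int_0^2w>0,\quad W'>0.$$
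The solution $v=\dot p$, with $\lambda=m=1$, gives $D(1)=2$. The next lemma lists properties familiar from the discriminant of Hill's equation.

\begin{lem}\label{lem:D}
\begin{itemize}
\item[(i)] If $D(\kappa)\in[-2,2]$, then $\kappa$ is real.
\item[(ii)] If moreover $D'(\kappa)=0$, then $D(\kappa)=\pm2$ and $\pm D''(\kappa)<0$.
\item[(iii)] For each $x\in(0,1)$ there is $r\in(0,x)$ with $D(r)=2x$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In this case \eqref{eq:bvp} has a nontrivial solution with $|m|=1$. Then $\Im(\bar XY)$ takes the same value at 0 and 1, while its derivative is $(\Im\kappa)\big(w(t)|X|^2+w(t-1)|Y|^2\big)$. Hence $\Im\kappa=0$.

(ii) Write $D(\kappa+\xi)=D(\kappa)+A\xi^j+O(\xi^{j+1})$, with $j\ge2$ and $A\ne0$. For small real $\ve\ne0$, the $j$ small roots of $D(\kappa+\xi)=D(\kappa)+\ve$ are asymptotic to the $j$th roots of $\ve/A$. By (i) they are all real whenever $|D(\kappa)+\ve|\le2$. So $j=2$, and $\ve/A>0$ for every such $\ve$. This gives the claim.

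(iii) The quotient $D(\kappa)/\kappa$ is a nonconstant entire function of $\kappa^2$, of order at most $\frac12$. By Hadamard's theorem and (i), $D(\kappa)=W\kappa\prod_j(1-\kappa^2/\kappa_j^2)$ with $0<\kappa_1\le\kappa_2\le\cdots$, and the product is not empty. So $D(\kappa)/\kappa$ is positive and strictly decreasing on $(0,\kappa_1)$.

There is a point $\kappa_*\in(0,\kappa_1)$ with $\kappa_*\le1$ and $D(\kappa_*)\ge2$. If $\kappa_1>1$, take $\kappa_*=1$. Otherwise take a maximum point of $D$ on $[0,\kappa_1]$ and use (ii). It follows that $D(x\kappa_*)>2x>0=D(0)$, so $D(r)=2x$ for some $r\in(0,x\kappa_*)$.
\end{proof}

\begin{lem}\label{lem:ray}
Let $\lambda_0\ne0$. If $\rho(M_{\lambda_0})\ge1$, then $\rho(M_{s\lambda_0})>1$ for all $s>1$. If $\rho(M_{\lambda_0})\le1$, then $\rho(M_{s\lambda_0})<1$ for all $s\in(0,1)$.
\end{lem}

\begin{proof}
We show that multipliers cross the unit circle only outwards as $\lambda$ moves out along a ray. Write $m=e^{i\theta}$ with $\theta$ complex, so that \eqref{eq:char} reads $D(\kappa)=2\cos\theta$ and $\lambda=\kappa e^{i\theta}$. Consider a solution $(\kappa_0,\theta_0)$ with $\theta_0$ real and $\lambda\ne0$. Then $\kappa_0$ is real and nonzero.

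Near this point the solutions of $D(\kappa)=2\cos\theta$ form one or two holomorphic branches $\kappa(\theta)$, each real for real $\theta$. If $D'(\kappa_0)\ne0$, this follows from the inverse function theorem. Otherwise Lemma \ref{lem:D}(ii) gives $2\mp D=F^2$ locally, with $F$ holomorphic, real on $\R$, and $F'(\kappa_0)\ne0$. The two branches are then given by $F(\kappa)=2\sin\frac{\theta-\theta_0}2$ and $F(\kappa)=-2\sin\frac{\theta-\theta_0}2$.

On each branch, $d\log\lambda/d\theta=i+x$ at $\theta_0$, where $x=\kappa'(\theta_0)/\kappa_0$ is real. So $m$ is locally a holomorphic function of $\log\lambda$, and
$$\Re\frac{d\log m}{d\log\lambda}=\Re\frac i{i+x}=\frac1{1+x^2}>0.$$
The spectrum of the compact operator $M_\lambda$ depends continuously on $\lambda$. Hence the continuous function $s\mapsto\rho(M_{s\lambda_0})-1$ on $(0,\infty)$ passes from negative to positive values at each of its zeros. It therefore has at most one zero, and the lemma follows.
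\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
(i) Write $\lambda=|\lambda|e^{i\phi}$ with $|\phi|\le\pi$. The condition $|\nd(\lambda)|\ge1$ means $|\lambda|\ge\cos\phi$. By Proposition \ref{prop:msf} and Lemma \ref{lem:ray}, it suffices to find $r\in(0,|\lambda|)$ such that $\rho(M_{\lambda_0})\ge1$ at $\lambda_0=re^{i\phi}$.

If $\phi=0$, take $r=1$. If $0<|\phi|<\pi/2$, Lemma \ref{lem:D}(iii) gives $r<\cos\phi$ with $D(r)=2\cos\phi$, and then $m=e^{i\phi}$ solves \eqref{eq:char}. If $|\phi|\ge\pi/2$, take $r$ small. By the implicit function theorem, the equation $m^2+1=mD(\lambda_0/m)$ has a root near $i$, and this root satisfies $-m^2=1-W\lambda_0+O(r^3)$. Since $\Re\lambda_0\le0$, we get $|m|^4\ge1+W^2r^2-O(r^3)>1$.

(ii) The hypotheses give $\rho(M_1)=1$ and $\sigma_{-1}(G)\subset(0,1)$. Apply Lemma \ref{lem:ray} with $\lambda_0=1$, and then Proposition \ref{prop:msf}.

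(iii) The point $\zeta_0=(1+2i)/5$ satisfies $|2\zeta_0-1|=1$ and $|\zeta_0|<\frac12$. By the proof of (i), $\rho(M_{\zeta_0})>1$. By continuity there is a nearby $\zeta$ with $|\nd(\zeta)|<1$, $|\zeta|<\frac12$ and $\rho(M_\zeta)>1$. Take $G=G_\zeta$.
\end{proof}

\section{An example}\label{sec:example}

The simulations in \cite[Section 10]{LL} use $\alpha=\frac18$, $a=24$, $b=1$ and
\be\label{eq:tanh}
f(\xi)=-a\tanh(\xi/a)\ \text{ for }\xi\ge0,\qquad f(\xi)=-\tanh\xi\ \text{ for }\xi<0.
\ee
For this system, exceptional discs are needed in Theorem \ref{thm:main} at every large gain.

\begin{prop}
Let $0\le\alpha\le\frac18$ and $a\ge24$, and let $f$ be given by \eqref{eq:tanh}. There are points $\zeta_\beta\in\CC$ with $|\zeta_\beta|\to\infty$ and $\rho(M_{\zeta_\beta})\to0$ as $\beta\to\infty$. In particular, the synchronous SOPS for $G_{\zeta_\beta}$ is stable for all large $\beta$.
\end{prop}

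\begin{proof}
Let $u$ be the normalized SOPS. We have $c<0$, and wherever $u<0$,
\be\label{eq:sech}
\beta e^{-2\beta|u|}\le|c|\le4e^\alpha\beta e^{-2\beta|u|}.
\ee
Take the base time $s=1-\tau_2$. The formula for $\pd$, with $P(1)\ge\frac{15}{16}$ and $\tau_1\le\frac1{24}$, gives the following bounds.
\begin{itemize}
\item[(a)] On $[s-1,s]$ we have $\pd\le-P(1)(ae^{-\alpha}-1)\le-18.75$.
\item[(b)] On $[-1.3,-1.1]$, which lies to the right of $s$, we have $-1.42\le\pd<0$.
\item[(c)] On $[s,z+1]\setminus[-2,1.2]$ we have $\pd\le-2$.
\end{itemize}
Set $c$ equal to zero on $[s-1,s]+\omega\Z$, and let $\widetilde M_\lambda$ and $\widetilde T$ be the operator and polynomial of Lemma \ref{lem:gap} for the new coefficient. By Proposition \ref{prop:coef}, the negative measures $c\,dt$ on $[s,s+\omega-1]$ converge weakly to point masses $-1/\vr_2$ at $0$ and $-1/\vr_1$ at $z>1$. So \eqref{eq:T} and \eqref{eq:nuprod} give $\widetilde T\to\nd$. Two zeros of $\widetilde T$ tend to $\vr_1,\vr_2$, and the others, of which there are boundedly many, tend to infinity.

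Restrict the cubic term of \eqref{eq:T} to $[-1.3,-1.1]\times[-\eta,\eta]\times[z-\eta,z+\eta]$. By (b) and \eqref{eq:sech}, the cubic coefficient has modulus at least $e^{-3\beta}/C$. So large zeros exist. Let $\zeta$ be one of least modulus. By Vi\`ete's formula for the reciprocal zeros, the cubic coefficient is $O(1/|\zeta|)$. Hence $|\zeta|\le Ce^{3\beta}$. Also $\widetilde M_\zeta^2=0$.

In the supremum norm, a step that uses the coefficient on an interval $I$ of length at most 1 has norm at most $1+|\zeta|\int_I|c|$. Cut $[s,s+\omega-1]$ into consecutive unit intervals and a remainder. At most five of them meet $[-2,1.2]$, and each of these gives a factor at most $Ce^{3\beta}$. By (c) and \eqref{eq:sech}, the others give bounded factors. Therefore $\|U_\zeta(s+\omega,s+1)\|\le Ce^{15\beta}$.

The operators $M_\zeta$ and $\widetilde M_\zeta$ differ only in the first step. By (a), \eqref{eq:sech} and \eqref{eq:step}, their first steps differ by at most $|\zeta|e^{-36\beta}\le Ce^{-33\beta}$ for large $\beta$. Thus $\|M_\zeta-\widetilde M_\zeta\|\le Ce^{-18\beta}$, and both operators have norm at most $Ce^{15\beta}$. We conclude that
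$$\rho(M_\zeta)^2\le\|M_\zeta^2\|=\|M_\zeta^2-\widetilde M_\zeta^2\|\le Ce^{-3\beta}.$$
Stability follows from Theorem \ref{thm:scalar} and Proposition \ref{prop:msf}.
\end{proof}

\end{document}
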